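\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ft}{\widehat}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}

\title[The Beurling--Selberg Problem for Convex Bodies]{The Beurling--Selberg Problem for Convex Bodies in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Selberg's theorem on one-sided approximation of an interval extends, with an absolute constant, to convex bodies in every dimension. A convex body $K\subset\R^N$ with surface area $S(K)$ has a majorant and a minorant with spectrum in $[-\delta,\delta]^N$ and error at most $2S(K)/\delta$, as soon as this number does not exceed the volume of $K$. We extend this to every symmetric convex spectrum in a suitable position, and find the best constant up to an absolute factor. We also determine asymptotically the extremal integral in the box minorant problem: its $N$-th root is obtained by inverting an elliptic integral. As an application we prove large sieve and Erd\H{o}s--Tur\'an inequalities for convex bodies with constants independent of the dimension.
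\end{abstract}

\maketitle

\section{Introduction}
Let $K\subset\R^N$ be a convex body with volume $|K|$, surface area $S(K)$ and indicator function $\one_K$. Let $L\subset\R^N$ be an origin-symmetric convex body, and write $Q_N=[-1,1]^N$. The Beurling--Selberg problem in several variables is the following.

\begin{question}\label{Q}
How small can $\int_{\R^N}|F-\one_K|$ be for a continuous integrable function $F:\R^N\to\R$ such that:
\begin{enumerate}[$(i)$]
\item $\ft F$ is supported in $L$;
\item $F\geq\one_K$ everywhere, or $F\leq\one_K$ everywhere?
\end{enumerate}
\end{question}

We denote the infimum by $E^+(K,L)$ for majorants and by $E^-(K,L)$ for minorants. When $N=1$, Selberg \cite{S,V} proved that $E^\pm(K,\delta Q_1)\leq1/\delta$. An interval has $S(K)=2$, so the error is at most $S(K)/(2\delta)$.

For $N>1$ precise information has been limited to special shapes. Holt and Vaaler \cite{HV} and Gon\c{c}alves \cite{G} treated the case where $K$ and $L$ are Euclidean balls. For boxes, Selberg and Montgomery combined one-dimensional functions (see \cite{BMV,Co} and the appendix of \cite{CEGK}). Colzani, Gigante and Travaglini \cite{CGT} gave a construction for arbitrary sets, with the right order in $\delta$ but with constants depending on $N$. The lack of results on minorants of other convex sets is pointed out in \cite[Section 2]{Li}.

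Our first main theorem says that Selberg's bound survives for all convex bodies, with no loss as the dimension grows.

\begin{theorem}\label{convexThm}
For every $N\geq1$, every convex body $K\subset\R^N$ and every $\delta>0$ there are continuous integrable functions $F_-\leq\one_K\leq F_+$, with Fourier transforms supported in $\delta Q_N$, such that
\[
\int_{\R^N}F_-\geq|K|-\frac{\sqrt2\,S(K)}{\delta},
\qquad
\int_{\R^N}F_+\leq\int_{\R^N}e^{-\delta^2\dist(x,K)^2/2}\,dx.
\]
If $2S(K)/\delta\leq|K|$, then both integrals are within $2S(K)/\delta$ of $|K|$.
\end{theorem}

For the box $K=Q_N$ the minorant estimate is useful when $\delta$ is larger than a multiple of $N$. The same is true of Selberg's minorant, whose integral is positive only for $\delta>N-\frac12$. Below this range little has been known about the extremal integral
\[
\nu(N,\delta)=2^N-E^-(Q_N,\delta Q_N).
\]
Carruth, Elkies, Gon\c{c}alves and Kelly \cite{CEGK}, whose paper is our starting point, asked for which $\delta$ it is positive and what its value is at $\delta=1$. They proved that $\nu(N,1)>0$ for $N\leq5$ and that $\nu(N,1)=0$ for $N>717$. A construction of Kunis, M\"oller, Peter and von der Ohe \cite{KMPO} shows that $\nu(N,\delta)>0$ for $\delta>\frac32+\log N$.

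Our second main theorem gives the size of $\nu(N,\delta)$ between the logarithmic and linear scales. Define
\[
\Gamma(k)=2\pi\int_k^1\sqrt{\frac{x^2-k^2}{1-x^2}}\,dx,\qquad 0\leq k\leq1.
\]
This function decreases strictly from $2\pi$ to $0$.

\begin{theorem}\label{boxThm}
Let $N$ and $\delta$ vary so that $N/\delta\to\infty$ and $\log(N/\delta)\leq2\pi\delta$. Let $k=k(N,\delta)$ be the solution of $\delta\,\Gamma(k)=\log(N/\delta)$. Then
\[
\nu(N,\delta)^{1/N}=2k+o(1-k).
\]
\end{theorem}

Thus the best minorant has the mass of the box $Q_N$ with a layer of width $(1+o(1))(1-k)$ removed along every facet.

\section{Main Results}
We now allow an arbitrary spectrum $L$. Let $\beta^\pm(L)$ be the infimum of the numbers $\beta>0$ such that
\[
E^\pm(K,L)\leq\beta S(K)\quad\text{for every convex body $K$ with }\beta S(K)\leq|K|.
\]
For minorants the restriction on $K$ is immaterial, since $F\equiv0$ is admissible. Scaling gives $\beta^\pm(\delta L)=\beta^\pm(L)/\delta$.

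Let $\sigma(L)$ be the infimum of the numbers $\sigma$ for which there is an even probability density $p$ on $\R^N$ with
\begin{equation}\label{kernel}
\operatorname{supp}\ft p\subset\tfrac12L,\qquad\int_{\R^N}(y\cdot\theta)^2p(y)\,dy\leq\sigma^2|\theta|^2\quad(\theta\in\R^N).
\end{equation}

\begin{theorem}\label{generalThm}
For every origin-symmetric convex body $L\subset\R^N$,
\[
\tfrac1{28}\,|L|^{-1/N}\leq\beta^\pm(L)\leq410\,\sigma(L).
\]
\end{theorem}

By the reverse Faber--Krahn inequality of Colbrook and Stepaniants \cite{CS}, the two bounds match after a linear change of variables. This is our only use of \cite{CS}.

\begin{corollary}\label{positionCor}
There is an absolute constant $C$ such that every origin-symmetric convex body, in any dimension, has a linear image $L$ of volume $1$ with $\frac1{28}\leq\beta^\pm(L)\leq C$.
\end{corollary}

Theorem \ref{boxThm} takes a simpler form in each of its two ranges.

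\begin{corollary}\label{boxCor}
Let $N\to\infty$.
\begin{enumerate}[$(i)$]
\item If $\delta/\log N\to t\in(\frac1{2\pi},\infty)$, then $\nu(N,\delta)^{1/N}\to2\,\Gamma^{-1}(1/t)$. If $t\leq\frac1{2\pi}$, the limit is $0$.
\item If $\delta/\log N\to\infty$ and $\delta/N\to0$, then
\[
\nu(N,\delta)=2^N\exp\Big(-(1+o(1))\frac{N}{\pi^2\delta}\log\frac N\delta\Big).
\]
\end{enumerate}
\end{corollary}

\noindent{\bf Remarks.}
\begin{enumerate}[$(1)$]
\item Poisson summation applied to $K=[0,n]^N$ with $n\to\infty$ shows that $\beta^\pm(Q_N)\geq\frac12$. Theorem \ref{convexThm} gives $\beta^-(Q_N)\leq\sqrt2$ and $\beta^+(Q_N)\leq2$. We do not know whether $\beta^-(Q_N)=\frac12$. This would contain the inequality $\#(K\cap\Z^N)\geq|K|-\frac12S(K)$ of Bokowski, Hadwiger and Wills \cite{BHW}.
\smallskip

\item The unit ball $B_p^N$ of $\ell^p$ contains $N^{-1/p}Q_N$ and has $|B_p^N|^{1/N}\asymp N^{-1/p}$. Theorems \ref{convexThm} and \ref{generalThm} therefore give $\beta^\pm(B^N_p)\asymp N^{1/p}$. In particular, for the Euclidean spectrum used in \cite{CGT,HV} the best constant has order $\sqrt N$.
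\smallskip

\item The bound for $\int F_+$ in Theorem \ref{convexThm} is a rescaled Wills functional \cite{Ha}. For a box with sides $a_i$ it equals $\prod(a_i+\sqrt{2\pi}/\delta)$, while the product of Selberg's majorants gives $\prod(a_i+1/\delta)$.
\smallskip

\item Theorem \ref{boxThm} does not cover $\delta\asymp N$, and it does not give the exact value of $\nu(N,\delta)$ in any fixed dimension.
\end{enumerate}

\section{Preliminaries}
We use the normalization $\ft F(\xi)=\int F(x)e(-x\cdot\xi)\,dx$, where $e(t)=e^{2\pi it}$. We write $\sinc x=\sin(\pi x)/(\pi x)$, and $B$ for the closed Euclidean unit ball.

Let $PW^1(L)$ be the space of real continuous integrable functions whose Fourier transform is supported in $L$. Such a function satisfies $\|F\|_\infty\leq|L|\,\|F\|_1$. The space is closed under convolution with finite real measures, and $PW^1(L)\cdot PW^1(L')\subset PW^1(L+L')$. By the Paley--Wiener theorem, $PW^1([-\delta,\delta])$ consists of the real integrable functions which extend to entire functions of exponential type at most $2\pi\delta$. If $\Lambda$ is a lattice of covolume $1$ whose dual has no non-zero point in the interior of $L$, then Poisson summation gives
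\begin{equation}\label{poisson}
\int_{\R^N}F=\sum_{\lambda\in\Lambda}F(\lambda+t)\qquad(F\in PW^1(L),\ t\in\R^N).
\end{equation}

Kernels of small variance come from a classical construction of Bohman and Yudin (see \cite{Y}). Let $\psi\in H^1(\R^N)$ be real and supported in $\frac12L$, with $\|\psi\|_2=1$. Then $p=|\ft\psi|^2$ is an even probability density in $PW^1(L)$, and
\begin{equation}\label{variance}
\int(y\cdot\theta)^2p(y)\,dy=\frac1{4\pi^2}\int(\theta\cdot\nabla\psi)^2.
\end{equation}
The choice $\psi(\xi)=\sqrt2\cos\pi\xi$ on $[-\frac12,\frac12]$ yields an even density $p_0\in PW^1(Q_1)$ of variance $\frac14$. Dilating it and taking products, we see that \eqref{kernel} holds for $L=Q_N$ with $\sigma=1$.

For $y_1,\dots,y_k\in\R^N$ let $\Pi(K;y_1,\dots,y_k)$ be the $k$-volume of the parallelepiped spanned by these vectors, multiplied by the $(N-k)$-volume of the projection of $K$ onto their orthogonal complement. We set $\Pi=0$ if the vectors are dependent. The facts about mixed volumes used below can be found in \cite{Sch}.

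\begin{lemma}\label{geomLemma}
Let $K$ be a convex body and $s=S(K)/|K|$.
\begin{enumerate}[$(i)$]
\item For $r\geq0$ we have $|K+rB|\leq e^{rs}|K|$ and $S(K+rB)\leq s|K+rB|$.
\item Let $Y$ be a symmetric random vector with $\E|Y\cdot\theta|\leq|\theta|$ for all $\theta$, and let $Y_1,Y_2,\dots$ be independent copies of it. Then
\[
\E\,\Pi(K;Y_1,\dots,Y_k)\leq(s/2)^k|K|,\qquad\E\,|K\setminus(K+Y)|\leq\tfrac12S(K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the Brunn--Minkowski inequality $\log|K+rB|$ is concave in $r$. Its derivative is $S(K+rB)/|K+rB|$, which proves $(i)$.

For $(ii)$ we may assume $k\leq N$. In terms of mixed volumes,
\[
\Pi(K;y_1,\dots,y_k)=\frac{N!}{(N-k)!}\,V\big(K[N-k],[0,y_1],\dots,[0,y_k]\big).
\]
A mixed volume is linear in the support function of each argument. Taking expectations therefore replaces each segment by the convex set with support function $\E(Y\cdot\theta)_+\leq|\theta|/2$, which lies in $\frac12B$. The Alexandrov--Fenchel inequality gives $V(K[N-k],B[k])\leq(s/N)^k|K|$, and the first bound follows by monotonicity. The second is the case $k=1$, since $|K\setminus(K+y)|\leq\Pi(K;y)$.
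\end{proof}

For the box we need a subharmonic function of the kind introduced by Akhiezer and Levin (see \cite{EY}).

\begin{lemma}\label{potential}
Let $0<b<a$ and $\Sigma=\{x\in\R:|x|\leq b\text{ or }|x|\geq a\}$. There is a continuous subharmonic function $v$ on $\C$, harmonic off $\Sigma$, with $v(\bar z)=v(z)$ and the following properties.
\begin{enumerate}[$(i)$]
\item For real $x$ we have $v(x)=0$ if $|x|\leq b$ and $v(x)=-a\Gamma(b/a)$ if $|x|\geq a$. In between, $v(x)\leq-\pi(|x|-b)^2/(a-b)$.
\item The function $v(z)-2\pi|\operatorname{Im}z|$ is bounded.
\item If $a-b\geq1$, the oscillation of $v$ on any disc of radius $1$ is at most $C\sqrt{a-b}$, with $C$ absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
In the closed upper half-plane put
\[
\Theta(z)=2\pi\int_0^z\sqrt{\frac{t^2-b^2}{t^2-a^2}}\,dt,
\]
with the branch of the root that tends to $1$ at infinity. Let $v=\operatorname{Im}\Theta$ there, and $v(\bar z)=v(z)$. On $\R\setminus\Sigma$ the derivative $\Theta'$ is purely imaginary, so $\partial_yv=0$ and $v$ is harmonic across these intervals. At interior points of $\Sigma$ we have $\Theta'>0$, so $v$ is locally constant along $\Sigma$ and has positive Laplacian there. The four endpoints are removable by continuity.

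For $b\leq|x|\leq a$ we have $v(x)=-2\pi\int_b^{|x|}\sqrt{(t^2-b^2)/(a^2-t^2)}\,dt$, and the integrand is at least $(t-b)/(a-b)$. This proves $(i)$. Item $(ii)$ follows from $\Theta'(z)=2\pi+O(|z|^{-2})$. Finally, $|z\pm b|\leq|z\pm a|+(a-b)$, and one of the numbers $|z\pm a|$ is at least $a$. Hence
\[
|\nabla v(z)|^2\leq8\pi^2\Big(1+\frac{a-b}{\dist(z,\{-a,a\})}\Big),
\]
and integration along segments gives $(iii)$.
\end{proof}

We also quote two theorems. In the second, $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$.

\begin{theorem}[H\"ormander, {\cite[Theorem 4.4.2]{Ho}}]\label{hormander}
Let $\varphi$ be subharmonic on $\C$, and suppose that $\int_\C|g|^2e^{-\varphi}<\infty$. Then $\bar\partial h=g$ has a solution with
\[
\int_\C|h|^2e^{-\varphi}(1+|z|^2)^{-2}\leq\int_\C|g|^2e^{-\varphi}.
\]
\end{theorem}

\begin{theorem}[Colbrook--Stepaniants, {\cite[Theorem 1.1]{CS}}]\label{CSthm}
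There is an absolute constant $C_0$ such that every convex body $L\subset\R^N$ of volume $1$ admits $T\in SL_N(\R)$ with $\lambda_1(TL)\leq C_0N$.
\end{theorem}

\section{Proofs of the Results for Convex Bodies}
Throughout this section $d(x)=\dist(x,K)$. This is a convex function.

We begin with the minorant. A symmetric measure centered outside $K$ gives at most half of its mass to $K$, an observation that also underlies \cite{BHW}. We turn it into a pointwise inequality by means of a quadratic polynomial, which only doubles the spectrum.

\begin{proposition}\label{minorant}
Let $p$ satisfy \eqref{kernel} and put $u=\one_K*p$. Then
\begin{equation}\label{noise}
2\int u(1-u)\leq\sqrt2\,\sigma S(K).
\end{equation}
The function $F_-=2u^2-u$ belongs to $PW^1(L)$, satisfies $F_-\leq\one_K$, and has integral at least $|K|-\sqrt2\,\sigma S(K)$.
\end{proposition}

\begin{proof}
Let $Y,Y'$ be independent with density $p$, so that $u(x)=\PP(x+Y\in K)$. Since $u\in PW^1(\frac12L)$ and $0\leq u\leq1$, we have $F_-\in PW^1(L)$ and $F_-\leq1$. If $x\notin K$, then $x+Y$ and $x-Y$ cannot both lie in $K$. Thus $u(x)\leq\frac12$ and $F_-(x)\leq0$.

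We have $\int u=|K|$ and $\int u^2=\E|K\cap(K+Y+Y')|$. Hence $\int u(1-u)=\E|K\setminus(K+Y+Y')|$. Since $\E|(Y+Y')\cdot\theta|\leq\sqrt2\sigma|\theta|$, Lemma \ref{geomLemma} gives \eqref{noise} after rescaling. It remains to note that $F_-=u-2u(1-u)$.
\end{proof}

Majorants are harder, because $u$ can be exponentially small in $N$ near a corner of $K$. We give two constructions. The first uses the product structure of $Q_N$ and yields good constants. The second uses only \eqref{kernel}.

\subsection{Proof of Theorem \ref{convexThm}}
By scaling we may take $\delta=1$. The minorant is given by Proposition \ref{minorant} with $\sigma=1$.
\smallskip

{\it Step 1.} Let $\gamma$ be the centered Gaussian density on $\R$ of variance $\frac14$, and put
\[
p=p_0*\gamma,\qquad q(y)=2\int_y^\infty tp(t)\,dt.
\]
The density $p$ is even, smooth and positive, with variance $\frac12$. So $q$ is also an even positive probability density. Since $q'=-2yp$, both functions belong to $PW^1(Q_1)$. Integrate the identity $tp=(tp_0)*\gamma+p_0*(t\gamma)$ over $(y,\infty)$. The first term contributes a non-negative amount and the second contributes $p(y)/4$. Therefore $q\geq p/2$.

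Let $\zeta(y)=\int_0^yp/q$, so that $0<\zeta'\leq2$. (Up to normalization, $q/p$ is the Stein kernel of $p$ and $\zeta$ is the inverse of its moment map; compare \cite{Fa}.) Define a probability density $\rho$ by $\rho(\zeta(y))=q(y)$, with $\rho=0$ off the range of $\zeta$. We claim that
\begin{equation}\label{rho}
\rho(\zeta(y)+t)\leq q(y)\,e^{-2yt-t^2/2}\qquad(y,t\in\R).
\end{equation}
We may assume that $\zeta(y)+t=\zeta(y')$ for some $y'$. Since $(\log q)'(z)=-2z\zeta'(z)$ and $|z-y|\geq\frac12|\zeta(z)-\zeta(y)|$, we obtain
\[
\log\frac{q(y')}{q(y)}=-2yt-2\int_y^{y'}(z-y)\zeta'(z)\,dz\leq-2yt-\frac{t^2}2.
\]

{\it Step 2.} Let $P=(P_1,\dots,P_N)$ be the nearest point projection onto $K$. It is $1$-Lipschitz and is the gradient of a convex function. So its derivative $M=M(w)$ exists for almost every $w$ and is symmetric, with $0\leq M\leq I$. Define
\begin{align*}
J(x,w)&=\det\Big(\diag\big(p(P_i(w)-x_i)\big)M+\diag\big(q(P_i(w)-x_i)\big)(I-M)\Big),\\
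F_+(x)&=\int_{\R^N}J(x,w)\,e^{-d(w)^2/2}\,dw.
\end{align*}
The variable $x_i$ occurs only in the $i$-th row of the determinant. Expanding by rows,
\[
J(x,w)=\sum_{A\subset\{1,\dots,N\}}m_A(w)\prod_{i\notin A}p(P_i(w)-x_i)\prod_{i\in A}q(P_i(w)-x_i),
\]
where the $m_A$ are bounded and $\sum_Am_A=\det I=1$. Thus $F_+$ is a finite sum of convolutions of finite measures with functions in $PW^1(Q_N)$. It follows that $F_+\in PW^1(Q_N)$ and $\int F_+=\int e^{-d^2/2}$.

If $D$ is a positive diagonal matrix and $0<M\leq I$, then
\[
\det(DM+I-M)=\det(D+M^{-1}-I)\det M>0.
\]
By continuity this determinant is non-negative for $0\leq M\leq I$. Hence $J\geq0$ and $F_+\geq0$.
\smallskip

{\it Step 3.} Fix $x\in K$ and define $T:\R^N\to\R^N$ by
\[
T_i(w)=\zeta(P_i(w)-x_i)+w_i-P_i(w).
\]
This map is Lipschitz, and $T(w)-w$ is bounded. By Brouwer's fixed point theorem $T$ is surjective. Its Jacobian satisfies $\det DT\cdot\prod_iq(P_i(w)-x_i)=J(x,w)$. Since $x\in K$ we have $(P(w)-x)\cdot(w-P(w))\geq0$, and so \eqref{rho} gives
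\[
\prod_i\rho(T_i(w))\leq e^{-d(w)^2/2}\prod_iq(P_i(w)-x_i).
\]
By the area formula,
\[
1\leq\int_{\R^N}\prod_i\rho(T_i(w))\,\det DT(w)\,dw\leq F_+(x).
\]
Thus $F_+\geq\one_K$. Finally, if $S(K)/|K|\leq\frac12$, then Lemma \ref{geomLemma}$(i)$ gives
\[
\int F_+-|K|=\int_0^\infty e^{-r^2/2}S(K+rB)\,dr\leq S(K)\int_0^\infty e^{r/2-r^2/2}\,dr.
\]
The last integral is at most $e^{1/8}(\frac12+\sqrt{\pi/2})<2$. \qed

\subsection{Proof of the upper bound in Theorem \ref{generalThm}}
By Proposition \ref{minorant} only the majorant remains. After scaling, let $p$ satisfy \eqref{kernel} with $\sigma=1$. Let $Y,Y_1,Y_2,\dots$ be independent with density $p$, and let $u=\one_K*p$. It suffices to prove that $E^+(K,L)\leq410\,S(K)$ whenever $s=S(K)/|K|\leq\frac1{256}$.

We detect the corners of $K$ by the set $\mathcal C=\bigcup_{k\geq0}\mathcal C_k$, where
\begin{align*}
\mathcal C_0&=\{z\in K:\ \PP(z+4Y\notin K)\geq\tfrac14\},\\
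\mathcal C_1&=\{z:\ 0<d(z)\leq128\},\\
\mathcal C_k&=\{z:\ d(z)\leq128k,\ \ \PP(d(z+4Y)\geq192k)\geq\tfrac14\}\qquad(k\geq2).
\end{align*}

{\it Step 1.} We show that if $x\in K$ and $u(x)<\frac12$, then $\PP(x+Y\in\mathcal C)\geq\frac12$. Choose $t$ such that
\[
\PP(d(x+Y)\leq t)\geq\tfrac34,\qquad\PP(d(x+Y)\geq t)\geq\tfrac14.
\]
Then $t>0$, because $u(x)<\frac12$. By symmetry, the set of $y$ for which both $d(x+y)$ and $d(x-y)$ are at most $t$ has probability at least $\frac12$. Fix such a $y$ and put $z=x+y$. From
\[
x+y'=\tfrac14(z+4y')+\tfrac14(x-y)+\tfrac12x
\]
and the convexity of $d$, we see that $d(x+y')\geq t$ implies $d(z+4y')\geq3t$. Hence $d(z)\leq t$ and $\PP(d(z+4Y)\geq3t)\geq\frac14$. If $t\leq128$, it follows that $z\in\mathcal C_0\cup\mathcal C_1$. Otherwise $k=\lceil t/128\rceil$ satisfies $k\geq2$ and $t\geq64k$, so $z\in\mathcal C_k$.
\smallskip

{\it Step 2.} Fix $k\geq2$ and let $K'=K+128kB$. For $y_1,\dots,y_k\in\R^N$ define
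\[
D(y_1,\dots,y_k)=\Big\{z\in K':\ z+4y_l\notin K'+\sum_{j\neq l}[-4y_j,4y_j]\ \text{ for }l=1,\dots,k\Big\}.
\]
We claim that this set has volume at most $4^k\,\Pi(K';y_1,\dots,y_k)$. If the $y_j$ are dependent, the set is empty, as one sees by taking for $l$ the index of the largest coefficient in a linear relation.

Suppose that they are independent, and let $z,z'\in D$ with $z'-z=4\sum\theta_jy_j$. If $\max|\theta_j|\geq1$, then after possibly exchanging $z$ and $z'$ this maximum equals some $\theta_l$. By convexity $K'$ contains the point
\[
z+\frac{z'-z}{\theta_l}=z+4y_l+\sum_{j\neq l}\frac{\theta_j}{\theta_l}\,4y_j,
\]
which contradicts $z\in D$. So every slice of $D$ parallel to the span of the $y_j$ lies in a translate of the parallelepiped spanned by the vectors $4y_j$. Fubini's theorem proves the claim.

Lemma \ref{geomLemma} now gives
\begin{equation}\label{ED}
\E\,|D(Y_1,\dots,Y_k)|\leq(2s)^k|K'|\leq(2s\,e^{128s})^k|K|.
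\end{equation}

{\it Step 3.} Fix $z\in\mathcal C_k$ and consider the $8k$ vectors $Y_1,\dots,Y_{8k}$. Call an index $l$ \emph{good} if $d(z+4Y_l)\geq192k$ and
\[
4\sum_{j\leq8k,\ j\neq l}|Y_j\cdot n_l|<64k,\qquad\text{where }n_l=\nabla d(z+4Y_l).
\]
Conditionally on $Y_l$, the left side has mean at most $32k$. By Markov's inequality each index is good with probability at least $\frac18$. Hence the number $G$ of good indices has $\E G\geq k$.

If $l$ is good and $|\theta_j|\leq1$, convexity of $d$ gives $d(z+4Y_l-4\sum_{j\neq l}\theta_jY_j)>128k$. So $z$ belongs to the set $D$ formed from any $k$ vectors with good indices. By symmetry and the inequality $\binom Gk\geq G-k+1$,
\[
\PP\big(z\in D(Y_1,\dots,Y_k)\big)\geq\binom{8k}k^{-1}\,\E\binom Gk\geq(8e)^{-k}.
\]
Integrating over $z\in\mathcal C_k$ and using \eqref{ED}, we find that $|\mathcal C_k|\leq(16e^{3/2}s)^k|K|\leq(72s)^k|K|$.
\smallskip

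{\it Step 4.} Summing the last bound gives $\sum_{k\geq2}|\mathcal C_k|\leq29\,S(K)$. By Lemma \ref{geomLemma} we also have
\[
|\mathcal C_0|\leq4\,\E|K\setminus(K-4Y)|\leq8\,S(K),\qquad|\mathcal C_1|\leq(e^{128s}-1)|K|\leq167\,S(K).
\]
Hence $|\mathcal C|\leq204\,S(K)$. Define
\[
F_+=u+2u(1-u)+2\,\one_{\mathcal C}*p.
\]
This is a non-negative function in $PW^1(L)$. Let $x\in K$. If $u(x)\geq\frac12$, the first two terms add up to at least $1$. If $u(x)<\frac12$, the third term is at least $1$ by Step 1. So $F_+\geq\one_K$, and \eqref{noise} gives $\int F_+\leq|K|+(\sqrt2+408)S(K)$. \qed

\subsection{Proof of the lower bound in Theorem \ref{generalThm}}
We may assume $|L|=1$. By the Minkowski--Hlawka theorem \cite[Chapter VI]{Ca} there is a lattice $\Lambda$ of covolume $1$ whose dual has no non-zero point in $L$. Thus \eqref{poisson} applies.

Let $r$ be the radius of the ball of volume $1$, so that $r\geq\sqrt{N/(2\pi e)}$. Put $R=r\sqrt{N/2}$ and $R'=\sqrt{R^2+r^2}$, and let $V$ and $V'$ be the volumes of $RB$ and $R'B$. Then
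\begin{equation}\label{radii}
R/N\geq(4\pi e)^{-1/2},\qquad V/V'=(1+2/N)^{-N/2}\leq3^{-1/2}.
\end{equation}
For $t\in\R^N$ let $a$ be the number of points of $\Lambda+t$ in $RB$. Let $X$ be the set of its points in $R'B\setminus RB$, and let $b=\#X$. The averages of $a$ and $b$ over $t\in\R^N/\Lambda$ are $V$ and $V'-V$. Define
\[
K_-=\{x\in R'B:\ x\cdot z\leq R|z|\text{ for all }z\in X\},\qquad K_+=\operatorname{conv}(RB\cup X).
\]

The cap cut from $R'B$ by a point $z\in X$ lies in a half-ball of radius $r$ centered at $Rz/|z|$. So $|K_-|\geq V'-b/2$, while $K_-$ contains exactly $a$ points of $\Lambda+t$.

For $K_+$ we adapt an argument of Elekes \cite{El}. If $x\in K_+$ and $|x|>R$, then some $z\in X$ has $x\cdot z\geq|x|^2$. This gives $|x-z|^2\leq|z|^2-|x|^2\leq r^2$ and $(x-z)\cdot z\leq0$, so $x$ lies in a half-ball of radius $r$ determined by $z$. Hence $|K_+|\leq V+b/2$, while $K_+$ contains $a+b$ points of $\Lambda+t$.

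By \eqref{poisson},
\[
E^-(K_-,L)\geq V'-a-b/2,\qquad E^+(K_+,L)\geq a+b/2-V.
\]
Both right sides have average $(V'-V)/2$. Since $K_\pm\subset R'B$, we have $S(K_\pm)\leq NV'/R'$. By \eqref{radii}, for each sign there is a $t$ such that
\[
E^\pm(K_\pm,L)\geq\frac{1-3^{-1/2}}{2\sqrt{4\pi e}}\,S(K_\pm)>\frac{S(K_\pm)}{28}.
\]
Since $K_\pm\supset RB$, we also have $S(K_\pm)\leq N|K_\pm|/R\leq6|K_\pm|$. So no $\beta\leq\frac1{28}$ is admissible in the definition of $\beta^\pm(L)$. \qed

\subsection{Proof of Corollary \ref{positionCor}}
By Theorem \ref{CSthm} there are a linear image $L_0$ of volume $1$ and a real $\psi\in H^1(\R^N)$, supported in $L_0$, with $\|\psi\|_2=1$ and $\int|\nabla\psi|^2\leq C_0N$. The positive definite matrix $A=\int\nabla\psi\otimes\nabla\psi$ has $\alpha=(\det A)^{1/N}\leq C_0$. Put $T=(A/\alpha)^{1/2}$ and $L=TL_0$. Then $|L|=1$, and the corresponding matrix for $\psi\circ T^{-1}$ is $\alpha I$. Shrinking the support by a factor $4$ and using \eqref{variance}, we get $\sigma(L)\leq2\sqrt{C_0}/\pi$. Now apply Theorem \ref{generalThm}. \qed

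\section{The Box Minorant Problem}
In this section we prove Theorem \ref{boxThm}. Write $\ell=\log(N/\delta)$. By hypothesis $\ell\to\infty$, and hence $\delta\to\infty$.

The substitution $x=k+(1-k)t$ gives
\[
\frac{\Gamma(k)}{1-k}=2\pi\int_0^1\sqrt{\frac t{1-t}}\,\sqrt{\frac{x+k}{x+1}}\,dt.
\]
This quotient is continuous and positive on $[0,1]$, and equals $\pi^2$ at $k=1$. So Corollary \ref{boxCor} follows from the theorem and the monotonicity of $\nu$ in $\delta$. We will use two more consequences.
\begin{enumerate}[(a)]
\item $1-k\asymp\ell/\delta$. In particular $1/N=o(1-k)$, so constant factors in $\nu(N,\delta)$ are negligible.
\item If $\Gamma(k')/\Gamma(k)\to1$, then $(1-k')/(1-k)\to1$, uniformly in $k$.
\end{enumerate}

\subsection{The upper bound}
By scaling, $\delta^N\nu(N,\delta)$ is the supremum of $\int F$ over $F\in PW^1(Q_N)$ with $F\leq\one_{\delta Q_N}$. A typical point of the box has many coordinates near $\pm\delta$. We show that such points carry only a small part of the $L^1$ norm of $F$.

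Fix a small $\ep>0$ and define $k'>0$ by $\delta\,\Gamma(k')=(1-2\ep)\ell$. Put
\[
b=k'\delta,\qquad w=\delta-b,\qquad J=\{x\in\R:\ b+\ep w\leq|x|\leq\delta\}.
\]
Note that $w\asymp\ell$.
\smallskip

{\it Step 1.} We find a function $0\leq\kappa\leq1$ with $\int_\R\kappa\leq2w$ such that, uniformly for $f\in PW^1(Q_1)$,
\begin{equation}\label{line}
\int_J|f|\leq o(1)\int_{-\delta}^{\delta}|f|\,\kappa+o(we^\ell)\int_{|t|>\delta}|f|.
\end{equation}

Let $v$ and $\Sigma$ be given by Lemma \ref{potential} with $a=\delta+\frac12$. Since $a\Gamma(b/a)\sim(1-2\ep)\ell$, we eventually have $(1+\ep)a\Gamma(b/a)\leq(1-\ep)\ell$. For $f\not\equiv0$ put $\Phi(z)=\int_{-1/2}^{1/2}|f(z+t)|\,dt$. Then $\log\Phi$ is subharmonic, and $\Phi(z)e^{-2\pi|\operatorname{Im}z|}$ is bounded. For fixed real $x$, the function
\[
z\mapsto\log\Phi(z)+2\log|\sinc(\ep(z-x))|-(1+\ep)v(z)
\]
is bounded above and subharmonic off $\Sigma$. By the extended maximum principle it is at most its supremum on $\Sigma$. Evaluating at $z=x$ and using $v(x)\leq0$, we obtain
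\[
\Phi(x)\leq C_\ep\,e^{v(x)}\int_\R\frac{|f(t)|}{1+(t-x)^2}\,dt+e^{(1-\ep)\ell}\int_{|t|>\delta}|f|.
\]
Integrate this over $J'=J+[-\frac12,\frac12]$. We have $\int_J|f|\leq\int_{J'}\Phi$, and eventually $|J'|\leq2w$. By Lemma \ref{potential}$(i)$, $v\to-\infty$ uniformly on $J'$. This proves \eqref{line}, with $\kappa$ the convolution of $\one_{J'}$ and $1/(\pi(1+t^2))$.
\smallskip

{\it Step 2.} Put $\omega=w/\delta=1-k'$ and $m=N\omega=we^\ell$. Define
\[
A=\Big\{x\in\delta Q_N:\ \sum_i\one_J(x_i)\geq\ep^2m,\quad\sum_i\kappa(x_i)\leq m/\ep\Big\}.
\]
Let $F\in PW^1(Q_N)$ with $F\leq\one_{\delta Q_N}$. Its restriction to almost every line in the $i$-th coordinate direction lies in $PW^1(Q_1)$. Apply \eqref{line} on those lines for which $|x_j|\leq\delta$ for all $j\neq i$ and $\sum_{j\neq i}\kappa(x_j)\leq m/\ep$. Integrate over these lines and sum over $i$.

On the left, each point of $A$ is counted at least $\ep^2m$ times. In the first term on the right, a point occurs only if $\sum_i\kappa(x_i)\leq m/\ep+1$. In the second term, different values of $i$ involve disjoint parts of the exterior of the box. Therefore
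\[
\ep^2m\int_A|F|\leq o(m)\,\|F\|_1.
\]
Eventually $\int_A|F|\leq\frac12\|F\|_1$ for all such $F$, and then
\[
\int F=2\int\max(F,0)-\|F\|_1\leq2\,|\delta Q_N\setminus A|.
\]

{\it Step 3.} Let $x$ be uniformly distributed in $\delta Q_N$. Its coordinates are independent, with $\PP(x_i\in J)=(1-\ep)\omega$ and $\E\kappa(x_i)\leq\omega$. The exponential Markov inequality gives
\begin{align*}
\PP\Big(\sum\one_J(x_i)<\ep^2m\Big)^{1/N}&\leq e^{\ep\omega}\big(1-(1-e^{-1/\ep})(1-\ep)\omega\big),\\
\PP\Big(\sum\kappa(x_i)>m/\ep\Big)^{1/N}&\leq e^{-\omega/\ep}(1+2\omega)\leq e^{-(1/\ep-2)\omega}.
\end{align*}
For small $\ep$ both bounds are at most $1-(1-4\ep)\omega$ for all $\omega\in[0,1]$; for the second one, use convexity in $\omega$. Hence
\[
\nu(N,\delta)\leq4\cdot2^N\big(1-(1-4\ep)(1-k')\big)^N.
\]
Since $\ep$ is arbitrary, (a) and (b) give $\nu(N,\delta)^{1/N}\leq2k+o(1-k)$.

\subsection{The lower bound}
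If $k\to0$ there is nothing to prove. Passing to subsequences, we may assume that $k$ is bounded away from $0$. Put $a=(1-\ell^{-1/20})\delta$, define $b$ by $a\Gamma(b/a)=\ell$, and let $w=a-b$. Then $b\asymp\delta$, $w\asymp\ell$ and $w/a\sim1-k$. Let $v$ be the function of Lemma \ref{potential}. All functions constructed below have spectrum in $[-\lambda,\lambda]$, where $\lambda=1+O(w^{-1/12})$.
\smallskip

{\it Step 1.} For each integer $y\in[-b,b]$ we construct a probability density $p_y\in PW^1([-\lambda,\lambda])$ such that
\begin{equation}\label{peak}
\int(x-y)^2p_y(x)\,dx=O(w^{3/2}),\qquad p_y(x)\leq e^{-\ell}(x-y)^{-4}\quad\text{for }|x|\geq a.
\end{equation}

Let $n=\lceil\ell\rceil$, and let $p^*(x)=c_n\sinc^{2n}(x/n)$ have integral $1$. Then $p^*\in PW^1(Q_1)$, so $c_n\leq2$. For $|x|\geq n$ and $n$ large we have $p^*(x)\leq2(n/\pi|x|)^{2n}\leq e^{-\ell}x^{-4}$. For $|x|\leq n$ we have $p^*(x)\leq2e^{-\pi^2x^2/(3n)}$. So the second moment of $p^*$ is $O(w^{3/2})$, and we may take $p_y=p^*(\cdot-y)$ whenever $|y|\leq a-n$.

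There remain $O(w)$ integers $y$, all within distance $O(w)$ of $\pm a$. Fix one of them. Let $\chi$ be a translate of a fixed smooth function on $\C$, equal to $1$ for $|z-y|\leq\frac12$ and to $0$ for $|z-y|\geq1$. Apply Theorem \ref{hormander}, with the origin moved to $y$, to $g=\bar\partial\chi$ and $\varphi=v+\log|z-y|^2$. Since $v(y)=0$, Lemma \ref{potential}$(iii)$ gives $\int|g|^2e^{-\varphi}\leq e^{O(\sqrt w)}$.

The solution $h$ is holomorphic near $y$. It vanishes at $y$, because $e^{-\varphi}$ is not integrable there. So $f=\chi-h$ is entire, $f(y)=1$, and
\[
\int_\C|f|^2e^{-v}(1+|z-y|)^{-6}\leq e^{O(\sqrt w)}.
\]
The mean value inequality and Lemma \ref{potential}$(iii)$ give
\[
|f(z)|^2\leq e^{v(z)+O(\sqrt w)}(1+|z-y|)^6.
\]
Put $r=w^{3/4}$, $j=\lceil w^{2/3}\rceil$ and
\[
q(z)=f(z)\overline{f(\bar z)}\,\sinc^{2j}\big((z-y)/r\big).
\]
This function is non-negative on $\R$. By Lemma \ref{potential}$(ii)$ it has exponential type at most $2\pi(1+j/r)$. For real $x$ with $|x-y|\geq r$, and $w$ large,
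\[
q(x)\leq e^{v(x)+O(\sqrt w)}\,r^{10}\pi^{-2j}(x-y)^{-4}\leq\tfrac13e^{v(x)}(x-y)^{-4}.
\]
So $q\in PW^1([-\lambda,\lambda])$, and $q(y)=1$ forces $\int q\geq\frac13$. We have $v\leq0$ on $\R$. For $|x|\geq a$ we have $v(x)=-\ell$ and $|x-y|\geq w\geq r$. Hence $p_y=q/\int q$ satisfies \eqref{peak}.
\smallskip

{\it Step 2.} We add up these densities. Let $R=w^{9/10}$ and $\tau(x)=R^{-1}(1-|x|/R)_+$, and put
\[
U_0=\sum_{y\in\Z\cap[-b,b]}p_y*\tau.
\]
By \eqref{poisson} we have $\sum_{y\in\Z}p^*(x-y)=1$. Therefore $U_0\leq1+\sum_y|\Delta_y|$, where $\Delta_y=(p_y-p^*(\cdot-y))*\tau$ and only $O(w)$ terms are non-zero.

The function $\tau$ is $R^{-2}$-Lipschitz, so the second moment bounds give $\Delta_y=O(w^{3/4}R^{-2})$. For $|x-y|\geq2w$, Chebyshev's inequality gives $\Delta_y(x)=O(w^{3/2}R^{-1}(x-y)^{-2})$. Thus for all $x$,
\[
\Delta_y(x)=O\Big(\frac{w^{-21/20}}{1+(x-y)^2/w^2}\Big).
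\]
Let $\psi(x)=\sinc^2x+\sinc^2(x-\frac12)$, which is comparable to $(1+x^2)^{-1}$, and put
\[
\phi(x)=\psi\Big(\frac{x-a}w\Big)+\psi\Big(\frac{x+a}w\Big).
\]
The spectrum of $\phi$ lies in $[-1/w,1/w]$, and $\int\phi=4w$. We have shown that $U_0\leq1+\eta\phi$ with $\eta=O(w^{-1/20})$. So $U=(1-\eta\phi)U_0$ satisfies
\[
0\leq U\leq\min(1,U_0),\qquad\int U\geq2b-o(w).
\]
For $|x|\geq a+R$, the tail bound in \eqref{peak} gives $U_0(x)=O(e^{-\ell}(|x|-R-b)^{-3})$. Hence $U(x)\leq H(x)$ for such $x$, where $H=Ce^{-\ell}w^{-3}\phi$ and $C$ is a large constant.
\smallskip

{\it Step 3.} We combine $U$ and $H$ in the same way as Selberg did in his box minorant:
\[
F(x)=\prod_{i=1}^NU(x_i)-\sum_{i=1}^NH(x_i)\prod_{l\neq i}U(x_l).
\]
Then $F\in PW^1(\lambda Q_N)$ and $F\leq1$. Also $F(x)\leq0$ as soon as some $|x_i|\geq a+R$. Since $Ne^{-\ell}=\delta$, we have $N\int H=O(\delta/w^2)=o(\int U)$. So eventually
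\[
\int F=\Big(\int U\Big)^N\Big(1-\frac{N\int H}{\int U}\Big)\geq\tfrac12\big(2b-o(w)\big)^N.
\]
The function $F((a+R)x)$ is a minorant of $\one_{Q_N}$. Its spectrum lies in $\delta Q_N$, because $\lambda(a+R)=a(1+O(\ell^{-1/12}))\leq\delta$. Hence
\[
\nu(N,\delta)\geq\frac12\Big(\frac{2b-o(w)}{a+R}\Big)^N=\frac12\Big(2-(2+o(1))\frac wa\Big)^N.
\]
Since $w/a\sim1-k$, this and (a) complete the proof of Theorem \ref{boxThm}. \qed

\section{An Application to Exponential Sums}
The two classical uses of Selberg's functions \cite{V} now carry over to convex bodies, with constants that do not depend on $N$.

\begin{corollary}
Let $K\subset\R^N$ be a convex body, and suppose that $\ep=2S(K)/\delta\leq|K|$.
\begin{enumerate}[$(i)$]
\item Let $\delta\leq\frac12$, and let $\xi_1,\dots,\xi_M\in\R^N/\Z^N$ have pairwise $\ell^\infty$ distances at least $\delta$. If $a_1,\dots,a_M\in\C$ satisfy $\sum|a_m|^2=1$, then
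\[
|K|-\ep\leq\sum_{n\in K\cap\Z^N}\Big|\sum_{m=1}^Ma_me(n\cdot\xi_m)\Big|^2\leq|K|+\ep.
\]
\item If $K\subset[0,1)^N$ and $x_1,\dots,x_M\in[0,1)^N$, then
\[
\Big|\frac{\#\{m:x_m\in K\}}M-|K|\Big|\leq\ep+\sum_{\substack{n\in\Z^N\\0<\|n\|_\infty<\delta}}\big(|\ft{\one}_K(n)|+\ep\big)\Big|\frac1M\sum_{m=1}^Me(n\cdot x_m)\Big|.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F_\pm$ be the functions of Theorem \ref{convexThm}. For $(i)$, bound $\one_K(n)$ by $F_\pm(n)$ and expand the square. By Poisson summation, $\sum_nF_\pm(n)e(n\cdot(\xi_m-\xi_{m'}))$ equals $\int F_\pm$ if $m=m'$ and vanishes otherwise.

For $(ii)$, the periodization of $\one_K$ lies between the two trigonometric polynomials $\sum_{\|n\|_\infty<\delta}\ft F_\pm(n)e(n\cdot x)$. Average them over the points $x_m$ and use $|\ft F_\pm-\ft{\one}_K|\leq\ep$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMV} J.~T. Barton, H.~L. Montgomery and J.~D. Vaaler, \emph{Note on a Diophantine inequality in several variables}, Proc. Amer. Math. Soc. 129 (2001), 337--345.

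\bibitem{BHW} J.~Bokowski, H.~Hadwiger and J.~M. Wills, \emph{Eine Ungleichung zwischen Volumen, Oberfl\"ache und Gitterpunktanzahl konvexer K\"orper im $n$-dimensionalen euklidischen Raum}, Math. Z. 127 (1972), 363--364.

\bibitem{CEGK} J.~Carruth, N.~Elkies, F.~Gon\c{c}alves and M.~Kelly, \emph{The Beurling--Selberg box minorant problem via linear programming bounds}, arXiv:1702.04579.

\bibitem{Ca} J.~W.~S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{Co} T.~Cochrane, \emph{Trigonometric approximation and uniform distribution modulo one}, Proc. Amer. Math. Soc. 103 (1988), 695--702.

\bibitem{CS} M.~J. Colbrook and G.~Stepaniants, \emph{An affine reverse Faber--Krahn inequality via information decay}, arXiv:2611.02279.

\bibitem{CGT} L.~Colzani, G.~Gigante and G.~Travaglini, \emph{Trigonometric approximation and a general form of the Erd\H{o}s Tur\'an inequality}, Trans. Amer. Math. Soc. 363 (2011), 1101--1123.

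\bibitem{El} G.~Elekes, \emph{A geometric inequality and the complexity of computing volume}, Discrete Comput. Geom. 1 (1986), 289--292.

\bibitem{EY} A.~Eremenko and P.~Yuditskii, \emph{Comb functions}, Contemp. Math. 578 (2012), 99--118.

\bibitem{Fa} M.~Fathi, \emph{Stein kernels and moment maps}, Ann. Probab. 47 (2019), 2172--2185.

\bibitem{G} F.~Gon\c{c}alves, \emph{A note on band-limited minorants of an Euclidean ball}, Proc. Amer. Math. Soc. 146 (2018), 2063--2068.

\bibitem{Ha} H.~Hadwiger, \emph{Das Wills'sche Funktional}, Monatsh. Math. 79 (1975), 213--221.

\bibitem{HV} J.~J. Holt and J.~D. Vaaler, \emph{The Beurling--Selberg extremal functions for a ball in Euclidean space}, Duke Math. J. 83 (1996), 203--248.

\bibitem{Ho} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{KMPO} S.~Kunis, H.~M. M\"oller, T.~Peter and U.~von der Ohe, \emph{Prony's method under an almost sharp multivariate Ingham inequality}, arXiv:1705.11017.

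\bibitem{Li} W.~Li, \emph{Nonharmonic multivariate Fourier transforms and matrices: condition numbers and hyperplane geometry}, arXiv:2407.10313.

\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{S} A.~Selberg, \emph{Lectures on sieves}, in Collected Papers, Vol.~II, Springer, 1991.

\bibitem{V} J.~D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985), 183--216.

\bibitem{Y} V.~A. Yudin, \emph{The multidimensional Jackson theorem}, Mat. Zametki 20 (1976), 439--444.

\end{thebibliography}

\end{document}
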